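\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\phi{\varphi}
\def\epsilon{\varepsilon}
\newcommand{\PCTL}{\mathsf{PCTL}}
\newcommand{\PCTLS}{\mathsf{PCTL}^{*}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\PO}{\mathcal{P}}
\newcommand{\D}[1]{\mathcal{D}_{#1}}
\newcommand{\BSP}{\sim_{\mathsf{P}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\Sure}{Sure}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}

\title{Minimal $\PCTLS$ Quotients of Probabilistic Automata}
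\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probabilistic bisimulation preserves $\PCTLS$ on probabilistic automata, but it can separate states that no formula separates. Its quotient is therefore not always minimal for the logic. Song, Zhang, Godskesen and Nielson described the logical equivalence as the limit of a sequence of bisimulations and left its computation open. We give an algorithm that, for any finite automaton and any tolerance $\epsilon>0$, merges all $\PCTLS$ equivalent states and returns a quotient that preserves every formula up to $\epsilon$ in its thresholds. The same $\epsilon$ applies at every nesting depth and to unbounded path formulas. The algorithm takes exponential time, and we prove that the corresponding decision problem is $\EXPTIME$-complete. We also identify the cause of the incompleteness of bisimulation. Probabilistic bisimilarity \emph{equals} $\PCTLS$ equivalence on every strongly connected automaton, and on every automaton in which no bottom component is bisimilar to a Kripke structure. For these automata the exact minimal quotient is computable in polynomial time.
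\end{abstract}

\section{Introduction}

Probabilistic automata (PAs)~\cite{SL95} combine nondeterministic and probabilistic choice. Their properties are commonly written in $\PCTL$ or $\PCTLS$~\cite{ASB95,BdA95}. To reduce the cost of model checking, one first merges equivalent states. The usual equivalence is probabilistic bisimilarity, which preserves both logics~\cite{SL95} and can be computed in polynomial time~\cite{CS02}.

On Markov chains, bisimilarity merges all states that satisfy the same formulas~\cite{ASB95}. On PAs it does not, and Segala asked for completeness results in his thesis~\cite[Section 13.2.7]{Seg95}. Song, Zhang, Godskesen and Nielson~\cite{SZGN13} took up the question with the aim of constructing minimal quotients. They described $\PCTLS$ equivalence as the intersection of a decreasing sequence of depth-$k$ bisimulations, and left decision algorithms for future work. Their description does not tell us when to stop. Two consecutive members of the sequence may agree although a later one is finer, and the last change can come arbitrarily late even with five states (Example~\ref{ex:late}).

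Our approach is best seen on their example. Let $s$ have the transitions $(0.3,0.3,0.4)$ and $(0.5,0.4,0.1)$ over three differently labelled states $s_1,s_2,s_3$. Let $r$ have the same label as $s$, the same two transitions, and also $(0.4,0.3,0.3)$. Then $s$ and $r$ are not bisimilar. If the $s_i$ are absorbing, a path formula is settled by the first step, so it tests the transitions against a vector of zeros and ones. The extra transition is never strictly best in such a test, and $s$ and $r$ satisfy the same formulas. It is strictly best against $(1,0,\frac34)$, where it scores $0.625$ and the others score $0.6$ and $0.575$. If $s_3$ goes on to toss a visible fair coin, the logic can perform this test: it asks for $s_1$, or for $s_3$ followed by a head within two tosses.

The power of the logic thus depends on which numbers occur as optimal probabilities at the successor states. We study these \emph{value sets} and obtain the following results.
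\begin{itemize}
\item \emph{Minimization of arbitrary PAs} (Theorem~\ref{thm:main}). Given a PA and $\epsilon>0$, we compute in exponential time a quotient that merges all $\PCTLS$ equivalent states and preserves all $\PCTLS$ formulas up to $\epsilon$. It never has more states than the exact quotient, and it is the exact quotient once $\epsilon$ is small enough. An analogous statement holds for $\PCTL$.
\item \emph{A matching lower bound} (Theorem~\ref{thm:hard}). Deciding $\PCTLS$ equivalence up to a tolerance given in binary is $\EXPTIME$-complete. In particular, exact equivalence cannot be decided in polynomial time.
\item \emph{Completeness of bisimilarity} (Theorem~\ref{thm:complete}). Probabilistic bisimilarity equals $\PCTLS$ equivalence if the PA is strongly connected, or if none of its bottom components is bisimilar to a Kripke structure. Running one fair coin in parallel makes it complete for any PA.
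\item \emph{Convergence} (Corollary~\ref{cor:rate}). The quotient by depth-$k$ equivalence preserves the optimal probability of every Borel path property, with an error that decreases exponentially in $k$.
\end{itemize}
The main obstacle is that a small error in each step can add up to a large error over an infinite run. We show that this does not happen when the one-step error is measured on the value sets (Theorem~\ref{thm:global}). We do not claim a decision procedure for \emph{exact} equivalence on arbitrary PAs.

\paragraph{Organization of the paper.}
Sections~\ref{sec:pre} and~\ref{sec:pa} fix notation and define the error of a quotient. Section~\ref{sec:values} develops value sets, and Section~\ref{sec:complete} applies them to completeness. The minimization algorithm is in Section~\ref{sec:min} and the lower bound in Section~\ref{sec:hard}. Section~\ref{sec:related} compares with earlier work, and Section~\ref{sec:conclusion} lists remaining questions.

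\section{Preliminaries}\label{sec:pre}

\paragraph{Distributions.}
We treat a distribution $\mu$ on a finite set as a vector and write $\mu\cdot v=\sum_x\mu(x)v_x$. Its support is $\supp\mu$, and $\D{x}$ is the Dirac distribution at $x$. Inequalities between vectors are coordinatewise, as is $v^+=\max(v,0)$. Adding a number to a vector means adding it to each coordinate. We write $\conv$ for convex hull.

\paragraph{Events.}
An \emph{event} over a finite alphabet $\Sigma$ is a Borel set $A\subseteq\Sigma^\omega$. It has \emph{depth} $k$ if membership depends only on the first $k$ letters. The \emph{residual} of $A$ by a letter $d$ is $A_d=\{x\mid dx\in A\}$. A set of finite words is identified with the event that one of them is a prefix.

\section{Probabilistic automata, $\PCTLS$ and quotients}\label{sec:pa}

\subsection{Probabilistic automata}

As in~\cite{SZGN13}, states are labelled and transitions are not.

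\begin{defi}
A \emph{probabilistic automaton} $M=(S,T,L)$ consists of a finite set $S$ of states, a finite nonempty set $T(s)$ of distributions on $S$ for each $s\in S$, and a labelling $L$ of states by sets of atomic propositions. The elements of $T(s)$ are the \emph{transitions} of $s$.
\end{defi}

Throughout, $n=|S|$, and $p\in(0,\frac12]$ is a lower bound on the positive transition probabilities. We call $M$ \emph{rational} if all these probabilities are rational. In that case they are written in binary, $q\ge2$ is a common denominator, and we take $p=1/q$. A state $s$ is \emph{absorbing} if $T(s)=\{\D{s}\}$. A \emph{Kripke structure} is a PA with only Dirac transitions.

The graph of $M$ has an edge from $s$ to each state in the support of a transition of $s$. A \emph{bottom component} is a strongly connected component with no outgoing edge. For a nonempty $E\subseteq S$, consider the transitions of states in $E$ whose support lies in $E$. The set $E$ is an \emph{end component}~\cite{dA97} if each of its states has such a transition and these transitions make $E$ strongly connected. Maximal end components (MECs) are disjoint, and each bottom component is a MEC. A transition of $s$ is \emph{internal} if $s$ and the support of the transition lie in one MEC. Otherwise it is \emph{leaving}.

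A scheduler $\sigma$ maps each finite path to a distribution on the transitions of its last state. It induces a probability measure $\Pr_{\sigma,s}$ on the infinite paths from $s$.

\subsection{$\PCTLS$ and relaxed formulas}

State and path formulas of $\PCTLS$ are given by
\[
\phi::=a\mid\neg\phi\mid\phi\land\phi\mid\PO_{\bowtie x}(\psi),\qquad
\psi::=\phi\mid\neg\psi\mid\psi\land\psi\mid\X\psi\mid\psi\U\psi,
\]
with ${\bowtie}\in\{<,\le,\ge,>\}$. Path formulas are interpreted as in LTL, and $s\models\PO_{\bowtie x}(\psi)$ if $\Pr_{\sigma,s}(\psi)\bowtie x$ for all $\sigma$. The sub logic $\PCTL$ allows only the path formulas $\X\phi$, $\phi\U\phi$ and $\phi\U^{\le j}\phi$, the last of which abbreviates nested uses of $\X$.

We write $s\sim r$ if $s$ and $r$ satisfy the same $\PCTLS$ formulas. We write $s\sim_k r$ if they satisfy the same formulas among those whose path formulas have no $\U$ and nest $\X$ at most $k$ deep. Probability operators may be nested freely. The strong depth-$k$ bisimulations of~\cite{SZGN13} were introduced to characterize $\sim_k$. We use only the logical definition.

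The maximal and minimal probabilities of a path formula are attained~\cite{BdA95,BK08}. Hence negations can be pushed to the atomic propositions if we add disjunction, the dual of $\U$, and the operators
\[
\PO^{\max}_{\rhd x}(\psi),\qquad \PO^{\min}_{\rhd x}(\psi)\qquad(\rhd\in\{\ge,>\}),
\]
which bound the maximal and the minimal probability from below. For instance, $\PO_{\le x}(\psi)$ becomes $\PO^{\min}_{\ge1-x}(\neg\psi)$. For $\phi$ in this \emph{normal form}, the \emph{relaxed formula} $\phi^\epsilon$ is obtained by replacing every threshold $x$ by $x-\epsilon$. Negative thresholds are allowed.

\subsection{Quotients and their error}

All partitions $\Pi$ of $S$ in this paper put states with different labels in different blocks. Let $[s]$ be the block of $s$. Let $\bar T(s)$ be the set of distributions on $\Pi$ induced by the transitions of $s$. The partition is a \emph{probabilistic bisimulation}~\cite{SL95} if $\conv\bar T(s)$ depends only on $[s]$. Probabilistic bisimilarity $\BSP$ is the coarsest such partition.

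The \emph{quotient} $M/\Pi$ has the blocks as states, the inherited labels, and transitions
\[
T(c)=\bigcup_{s\in c}\bar T(s).
\]
It has at most $n$ states, and its positive probabilities are at least $p$.

Let $A$ be an event over $\Pi$. For $s\in S$, let $h_s(A)$ be the supremum over schedulers of the probability that the sequence of blocks visited \emph{after} $s$ lies in $A$. For $c\in\Pi$, define $h_c(A)$ in the same way in $M/\Pi$. These set functions are monotone and subadditive. For $v\in\mathbb{R}^\Pi$ put
\[
F_s(v)=\max_{\nu\in\bar T(s)}\nu\cdot v,\qquad
F_c(v)=\max_{\mu\in T(c)}\mu\cdot v=\max_{s\in c}F_s(v).
\]
These maps are monotone and satisfy $F(v+\eta)=F(v)+\eta$. For events of finite depth, backward induction gives
\begin{equation}\label{eq:bellman}
h_s(A)=\max_{\mu\in T(s)}\sum_{s'\in S}\mu(s')\,h_{s'}(A_{[s']}),\qquad
h_c(A)=F_c\bigl((h_d(A_d))_{d\in\Pi}\bigr).
\end{equation}
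By induction on the depth, $h_s(A)\le h_{[s]}(A)$ for such events.

\begin{defi}
The \emph{error} $\err(\Pi)$ is the supremum of $|h_{[s]}(A)-h_s(A)|$ over all states $s$ and all events $A$.
\end{defi}

\begin{lem}\label{lem:finite}
The supremum defining $\err(\Pi)$ is unchanged if $A$ ranges only over events of finite depth.
\end{lem}
\begin{proof}
Let $h$ be $h_s$ or $h_c$. A closed event $C$ is the intersection of the decreasing events $C^k$, where $C^k$ contains the words that agree with some member of $C$ on the first $k$ letters. Put $x=\inf_kh(C^k)$. The schedulers form a compact product of simplices, on which the probability of $C^k$ is continuous. So the sets of schedulers that give $C^k$ probability at least $x$ are nonempty, closed and decreasing. A scheduler in their intersection gives $C$ probability at least $x$. Thus $h(C)=\inf_kh(C^k)$.

For a Borel event $A$, inner regularity of each scheduler's measure gives $h(A)=\sup\{h(C)\mid C\subseteq A\text{ closed}\}$. A uniform bound on $|h_{[s]}-h_s|$ passes through both formulas.
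\end{proof}

\begin{lem}\label{lem:preserve}
Let $\err(\Pi)\le\epsilon$. For every $\phi$ in normal form and every state $s$,
\begin{equation}\label{eq:preserve}
s\models\phi\ \Longrightarrow\ [s]\models\phi^\epsilon
\qquad\text{and}\qquad
[s]\models\phi\ \Longrightarrow\ s\models\phi^\epsilon .
\end{equation}
\end{lem}
\begin{proof}
We use structural induction. Only the probability operators need an argument. The minimal probability of an event is one minus the maximal probability of its complement. So both extremal probabilities of an event differ by at most $\epsilon$ between $s$ and $[s]$.

Let $\psi$ be the path formula under the operator. It is monotone in its state subformulas. For the first implication, let $A$ be the set of words $c_1c_2\ldots$ such that $[s]c_1c_2\ldots$ satisfies $\psi^\epsilon$ in $M/\Pi$. By the induction hypothesis, every path of $M$ from $s$ that satisfies $\psi$ projects into $A$. Hence each extremal probability of $\psi$ at $s$ is at most $\epsilon$ plus the corresponding one of $\psi^\epsilon$ at $[s]$.

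For the second implication, define $A$ by $\psi$ in $M/\Pi$. Every path from $s$ that projects into $A$ satisfies $\psi^\epsilon$, and we conclude in the same way.
\end{proof}

\section{Value sets}\label{sec:values}

\subsection{A one-step description of $\PCTLS$ equivalence}

Fix a partition $\Pi$.

\begin{defi}
The \emph{value sets} of a block $c$ are
\[
W_c^k=\{h_c(A)\mid A\text{ has depth }k\},\qquad W_c=\bigcup_{k\ge0}W_c^k .
\]
Put $W^k=\prod_cW_c^k$ and $W=\prod_cW_c$. The \emph{defect} of $\Pi$ is
\[
\dft(\Pi)=\sup\{F_{[s]}(v)-F_s(v)\mid s\in S,\ v\in W\}.
\]
\end{defi}

The residuals of an event can be chosen independently of each other. So~\eqref{eq:bellman} gives
\begin{equation}\label{eq:rec}
W_c^0=\{0,1\},\qquad W_c^{k+1}=F_c(W^k)\supseteq W_c^k .
\end{equation}
If $\D{d}\in T(c)$ then $W_d\subseteq W_c$, as one sees from vectors that vanish outside $d$. By continuity, $W$ can be replaced by its closure in the definition of the defect.

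\begin{lem}\label{lem:char}\hfill
\begin{enumerate}[\em(1)]
\item If $\dft(\Pi)=0$, then $\err(\Pi)=0$ and $\Pi$ refines $\sim$.
\item If $\Pi=S/{\sim_k}$ with $k\ge1$, then $F_s=F_{[s]}$ on $W^{k-1}$ for all $s$.
\item The partition $S/{\sim}$ has defect $0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Induction with~\eqref{eq:bellman} gives $h_s(A)=h_{[s]}(A)$ for all $A$ of finite depth. Apply Lemmas~\ref{lem:finite} and~\ref{lem:preserve} with $\epsilon=0$.

(2) There are finitely many blocks, so each is defined by a formula of the fragment that defines $\sim_k$. Each event $A$ of depth $k$ is then expressed by a path formula of that fragment, and $h_s(A)$ depends only on $[s]$. We show $h_s(A)=h_{[s]}(A)$ by induction on the depth of $A$, up to $k$. Put $v_d=h_d(A_d)$. The induction hypothesis gives $h_s(A)=F_s(v)$. This number is the same for all $s$ in a block $c$, so it equals $F_c(v)=h_c(A)$. Every $v\in W^{k-1}$ arises from some $A$ of depth $k$.

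(3) The argument for (2) applies with every $k$.
\end{proof}

Thus $\sim$ is the coarsest partition of defect $0$. Probabilistic bisimilarity is the coarsest partition with $F_s=F_{[s]}$ on the whole cube $[0,1]^\Pi$. In particular ${\BSP}\subseteq{\sim}$.

\subsection{Density and convergence}

This subsection takes place in $M/\Pi$. Put $\Sure(c)=\{d\mid\D{d}\in T(c)\}$.

\begin{defi}
A transition $\mu\in T(c)$ is \emph{sure} if $\supp\mu\subseteq\Sure(c)$, and \emph{random} otherwise. A MEC is \emph{random} if one of its internal transitions is random.
\end{defi}

Let $m(c,d)=\max_{\mu\in T(c)}\mu(d)$. This number is $1$ if $d\in\Sure(c)$ and at most $1-p$ otherwise. Given a starting block $c_0$, the \emph{weight} of a word $x=c_1\ldots c_k$ is
\[
\wt(x)=\prod_{i=1}^k m(c_{i-1},c_i)=h_{c_0}(\{x\}).
\]

\begin{lem}\label{lem:interpolate}
Let $A$ be an event of depth $k$, and let $B$ be a set of words of length $k$, each of weight at most $\eta$ from $c$. If $h_c(A)\le w\le h_c(A\cup B)+\eta$, then some $u\in W_c^k$ satisfies $u\le w\le u+\eta$.
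\end{lem}
\begin{proof}
Add the words of $B$ to $A$ one at a time. By subadditivity, each step increases $h_c$ by at most $\eta$. Let $u$ be the last value that does not exceed $w$.
\end{proof}

\begin{lem}\label{lem:light}
Fix a starting block and a deterministic scheduler. Let $x_k$ be the word produced in the first $k$ steps, and let $R_k$ count the random transitions among these steps. Then for all $N$ and $\eta>0$,
\[
\Pr\bigl(R_k\ge N\text{ and }\wt(x_k)>\eta\bigr)\le(1-p^2)^N/\eta .
\]
\end{lem}
\begin{proof}
If $\mu\in T(c)$ is random, some $d$ has $\mu(d)\ge p$ and $m(c,d)\le1-p$. So $\sum_d\mu(d)m(c,d)\le1-p^2$. Therefore $\wt(x_k)(1-p^2)^{-R_k}$ is a nonnegative supermartingale with initial value $1$. Apply Markov's inequality.
\end{proof}

\begin{lem}\label{lem:dense}
If $c$ lies in a random MEC, then $W_c$ is dense in $[0,1]$. If a random MEC is reachable from $c$, then the closure of $W_c$ contains $[0,p^n]$.
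\end{lem}
\begin{proof}
Put $\theta=1$ in the first case and $\theta=p^n$ in the second. Consider a scheduler that follows a shortest path to the MEC. Inside the MEC it uses internal transitions to approach the source of a fixed random internal transition, and it takes that transition on each visit. Then $R_k\to\infty$ with probability at least $\theta$.

Fix $\eta>0$. By Lemma~\ref{lem:light}, for large $k$ the set $B$ of words of length $k$ and weight at most $\eta$ has probability at least $\theta-\eta$. Lemma~\ref{lem:interpolate} with $A=\emptyset$ now approximates each $w\in[0,\theta]$ within $\eta$.
\end{proof}

The next lemma needs no assumption on the automaton.

\begin{lem}\label{lem:converge}
Let $(1-p^2)^N\le\eta^2$ and $k=nN$. For every $w\in W_c$ there is $u\in W_c^k$ with $u\le w\le u+\eta$.
\end{lem}
\begin{proof}
For $w'\in W_{c'}$, let the \emph{rank} of $(c',w')$ be the least $j$ with $w'\in W_{c'}^j$. For each pair of rank $j\ge1$, fix $v\in W^{j-1}$ and $\mu\in T(c')$ with $w'=F_{c'}(v)=\mu\cdot v$. If a sure transition attains this maximum, so does a Dirac transition. We therefore choose $\mu$ to be Dirac or random.

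Build a tree of words as follows. The empty word is labelled $(c,w)$. If $x$ has a label of positive rank, with chosen vector $v$, then each $xd$ is a child of $x$ and is labelled $(d,v_d)$. Ranks decrease along branches, so the tree is finite, and its leaves carry the values $0$ and $1$. Let $A$ be the set of leaves of value $1$, and let $\sigma$ be a deterministic scheduler that plays the chosen transitions. By induction on the rank, $h_c(A)=\Pr_{\sigma,c}(A)=w$.

A Dirac step of $\sigma$ within the tree keeps the value and lowers the rank. Consecutive Dirac steps thus visit distinct blocks, and there are at most $n-1$ of them. So if a run of $\sigma$ is at an inner node after $k$ steps, then $R_k\ge N$.

Let $A'$ be the set of leaves of value $1$ and length at most $k$. Let $B$ be the set of inner nodes of length $k$ and weight at most $\eta$. By Lemma~\ref{lem:light}, the other inner nodes of length $k$ have total probability at most $\eta$ under $\sigma$. Hence
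\[
h_c(A')\le w=\Pr\nolimits_{\sigma,c}(A)\le\Pr\nolimits_{\sigma,c}(A'\cup B)+\eta\le h_c(A'\cup B)+\eta ,
\]
and Lemma~\ref{lem:interpolate} applies.
\end{proof}

\section{Completeness of probabilistic bisimulation}\label{sec:complete}

We say that $s\in c$ \emph{matches} $\mu\in T(c)$ if $\mu\in\conv\bar T(s)$. A partition is a probabilistic bisimulation exactly when each state matches every transition of its block.

\begin{lem}\label{lem:match}
Suppose that $s\in c$ does not match $\mu\in T(c)$. Then
\[
\Delta=\max_{v\in[0,1]^\Pi}\bigl(\mu\cdot v-F_s(v)\bigr)
\]
is positive, and the following hold.
\begin{enumerate}[\em(1)]
\item If $\mu$ is sure, then $\dft(\Pi)\ge p$.
\item If the closure of $W_d$ contains $[0,\theta]$ for all $d\in\supp\mu$, then $\dft(\Pi)\ge\theta\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Some vector strictly separates $\mu$ from $\conv\bar T(s)$. Adding a constant and rescaling moves it into $[0,1]^\Pi$, so $\Delta>0$.

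(1) Here $\mu$ is a convex combination of Dirac transitions of $c$. One of them, say $\D{d}$, is not in $\bar T(s)$. The indicator vector $v\in W^0$ of $d$ has $F_c(v)=1$ and $F_s(v)\le1-p$.

(2) Take a maximizer $v$ and set its coordinates outside $\supp\mu$ to zero. This keeps $\mu\cdot v$ and does not increase $F_s(v)$. Now $\theta v$ lies in the closure of $W$, and $F_c(\theta v)-F_s(\theta v)\ge\theta\Delta$.
\end{proof}

Call a bottom component \emph{degenerate} if its states are probabilistically bisimilar to states of a Kripke structure. An absorbing state is the simplest example.

\begin{thm}\label{thm:complete}
We have ${\sim}={\BSP}$ in each of the following cases:
\begin{enumerate}[\em(1)]
\item $M$ is strongly connected, or is a disjoint union of strongly connected PAs;
\item no bottom component of $M$ is degenerate.
\end{enumerate}
For rational $M$, the exact $\PCTLS$ quotient is then computable in polynomial time.
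\end{thm}
\begin{proof}
Let $\Pi=S/{\sim}$, so that $\dft(\Pi)=0$. We must show that each state matches every transition of its block. Sure transitions are matched by Lemma~\ref{lem:match}(1).

Testing with indicator vectors shows that if $M/\Pi$ has an edge from $c$ to $d$, then every $s\in c$ has an edge into $d$. So the image of a bottom component of $M$ is closed under edges and strongly connected, which makes it a bottom component of $M/\Pi$. Every bottom component of $M/\Pi$ arises in this way, since each state of $M$ reaches a bottom component.

(1) Every block $c$ lies in a bottom component $B$ of $M/\Pi$. If $B$ is not random, all transitions of $c$ are sure. If $B$ is random, they are matched by Lemmas~\ref{lem:dense} and~\ref{lem:match}(2) with $\theta=1$.

(2) Suppose that a bottom component $B$ of $M/\Pi$ is not random. For $s\in c\in B$, the set $\conv\bar T(s)$ is then the convex hull of the Dirac transitions of $c$. So $s$ is bisimilar to $c$ in the Kripke structure formed by the Dirac transitions of $B$. This makes a bottom component of $M$ degenerate, contrary to the assumption. Hence all bottom components of $M/\Pi$ are random, and every block reaches one. Apply Lemmas~\ref{lem:dense} and~\ref{lem:match}(2) with $\theta=p^n$.

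The last claim follows because $\BSP$ is computable in polynomial time~\cite{CS02}.
\end{proof}

The example in the introduction shows that the hypotheses cannot both be dropped. However, one fixed context enforces (2). Let $\mathit{Coin}$ have states $0$ and $1$, each with the single transition $\frac12\D0+\frac12\D1$, and let a fresh proposition $\mathit{tails}$ hold only at $1$. In the interleaving $M\parallel\mathit{Coin}$, a pair of states carries the union of their labels, and each transition moves one component.

\begin{cor}\label{cor:coin}
In any PA, $s\BSP r$ if and only if $(s,0)\sim(r,0)$ in $M\parallel\mathit{Coin}$.
\end{cor}
\begin{proof}
Every bottom component of $M\parallel\mathit{Coin}$ contains a state $(s',0)$. The maximal probability of $\X\,\mathit{tails}$ there is $\frac12$, which is impossible in a Kripke structure. So ${\sim}={\BSP}$ on the product, by Theorem~\ref{thm:complete}(2).

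Bisimilarity is preserved by interleaving~\cite{SL95}. Conversely, a transition of $(s,0)$ that moves $M$ gives probability zero to $\mathit{tails}$. It can only be matched by a combination of transitions that move $M$. Hence $\{(s,r)\mid(s,0)\BSP(r,0)\}$ is a probabilistic bisimulation on $M$.
\end{proof}

\section{Minimization of arbitrary automata}\label{sec:min}

\subsection{From one step to unbounded runs}

On an event of depth $k$, direct induction bounds the error by $k\cdot\dft(\Pi)$. We now remove the dependence on $k$. The expected number of leaving transitions in a run is bounded, so the difficulty lies inside the MECs. A state of $M$ might imitate a leaving transition of the quotient by a slightly worse internal one, and repeat this indefinitely. We exclude this by lowering the values inside the MEC, which forces the state to answer with a leaving transition.

\begin{lem}\label{lem:global}
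Suppose that each state matches every internal transition of its block in $M/\Pi$. Then $\err(\Pi)\le2(2/p)^{n+1}\dft(\Pi)$.
\end{lem}
\begin{proof}
Put $\delta=\dft(\Pi)$ and $\tau=\delta/p$. MECs and internal and leaving transitions refer to $M/\Pi$.

\emph{A potential.}
Divide the blocks into \emph{cells}: the MECs, and a singleton for each block in no MEC. The cells can be listed as $E_0,E_1,\ldots$ so that every leaving transition from $E_j$ gives positive probability to an earlier cell. To see this, suppose that a partial list cannot be extended. Then each remaining cell has a leaving transition supported in the remaining cells. Fix one for each cell, and take a bottom component of the resulting graph on cells. The union of its cells is an end component, so the transitions fixed there are internal, a contradiction.

Put $\rho_c=(p/2)^j$ for $c\in E_j$. A leaving transition $\nu$ of $c$ satisfies $\nu\cdot\rho\ge2\rho_c\ge\rho_c+(p/2)^n$. Define $\kappa_c=2\tau(2/p)^n(2-\rho_c)$. Then $\kappa$ is constant on each MEC, and
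\begin{equation}\label{eq:potential}
2\tau\le\kappa_c\le2(2/p)^{n+1}\delta,\qquad
\nu\cdot\kappa\le\kappa_c-2\tau\quad\text{for leaving }\nu\in T(c).
\end{equation}

\emph{The induction.}
A MEC $E$ that is not random is strongly connected through Dirac transitions. All its blocks therefore have the same value set, which we call $W_E$. We prove two statements together, for all $s\in c$, by induction on the depth of $A$.
\begin{enumerate}[(I)]
\item $h_s(A)\ge h_c(A)-\kappa_c$.
\item Let $c$ lie in a MEC $E$ that is not random. If $w_0$ satisfies $W_E\cap[w_0-2\tau,w_0-\tau)=\emptyset$ and $h_c(A)\in[w_0-\tau,w_0]$, then $h_s(A)\ge w_0-\kappa_c$.
\end{enumerate}
The lemma follows from (I), \eqref{eq:potential} and Lemma~\ref{lem:finite}. At depth $0$ we have $h_s(A)=h_c(A)$, and both statements hold.

For the induction step, put $v_d=h_d(A_d)$ and $w=F_c(v)=h_c(A)$. Statement (I) for the residuals gives
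\begin{equation}\label{eq:step}
h_s(A)\ge\nu\cdot(v-\kappa)^+\qquad\text{for all }\nu\in\conv\bar T(s).
\end{equation}
Together with~\eqref{eq:potential}, this yields
\begin{equation}\label{eq:leave}
h_s(A)\ge\nu\cdot v+2\tau-\kappa_c\qquad\text{for all leaving }\nu\in\bar T(s).
\end{equation}

\emph{Proof of (II).}
Choose $\nu\in\bar T(s)$ with $\nu\cdot v\ge w-\delta\ge w_0-2\tau$. If $\nu$ is leaving, use~\eqref{eq:leave}. Otherwise $\nu$ is sure, so some $d\in\Sure(c)\cap E$ has $v_d\ge w_0-2\tau$. Also $v_d\le F_c(v)\le w_0$. Since $v_d\in W_E$, the assumption on $w_0$ gives $v_d\in[w_0-\tau,w_0]$.

The transition $\D{d}$ is internal, so $s$ matches it, and hence $\D{d}\in\bar T(s)$. Apply (II) to $A_d$ and the states of $d$. As $\kappa_d=\kappa_c$, we obtain $h_s(A)\ge w_0-\kappa_c$.

\emph{Proof of (I).}
If $c$ is in no MEC, apply~\eqref{eq:leave} to a $\nu\in\bar T(s)$ with $\nu\cdot v\ge w-\delta$. Otherwise let $E$ be the MEC of $c$, and choose $\mu\in T(c)$ with $\mu\cdot v=w$. If $\mu$ is internal, then $s$ matches it, and~\eqref{eq:step} gives (I). So assume that $\mu$ is leaving. Then $\mu(E)\le1-p$.

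\emph{Case 1: $E$ is random.}
Put $v'_d=(v_d-\tau)^+$ for $d\in E$, and $v'_d=v_d$ elsewhere. By Lemma~\ref{lem:dense}, $v'$ lies in the closure of $W$. So some $\nu\in\bar T(s)$ satisfies
\[
\nu\cdot v'\ge\mu\cdot v'-\delta\ge w-(1-p)\tau-\delta=w-\tau .
\]
If $\nu$ is leaving, use~\eqref{eq:leave} and $v\ge v'$. Suppose that $\nu$ is internal. Since $\kappa_c\ge\tau$, we have $(v_d-\kappa_c)^+\ge v'_d-(\kappa_c-\tau)$ for all $d\in E$. So~\eqref{eq:step} gives $h_s(A)\ge\nu\cdot v'-\kappa_c+\tau\ge w-\kappa_c$.

\emph{Case 2: $E$ is not random.}
If $W_E\cap[w-2\tau,w-\tau)$ is empty, apply (II) with $w_0=w$. Otherwise take $u$ in this set. Put $v'_d=\min(v_d,u)$ for $d\in\Sure(c)\cap E$, and $v'_d=v_d$ elsewhere. Then $v'\in W$. Since $v_d\le w$ for $d\in\Sure(c)$, no coordinate has dropped by more than $w-u$. Hence
\[
\mu\cdot v'\ge w-(1-p)(w-u)=u+p(w-u)>u+\delta .
\]
So some $\nu\in\bar T(s)$ has $\nu\cdot v'>u$. Internal transitions of $c$ are supported in $\Sure(c)\cap E$, where $v'\le u$. Thus $\nu$ is leaving. Now $\nu\cdot v>u\ge w-2\tau$, and~\eqref{eq:leave} completes the proof.
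\end{proof}

For a rational PA, put
\[
K=(n+1)!\,(2q)^{n+2}.
\]
The length of $K$ in binary is polynomial in the size of $M$.

\begin{thm}\label{thm:global}
Every partition $\Pi$ of a rational PA satisfies $\err(\Pi)\le K\dft(\Pi)$.
\end{thm}
\begin{proof}
If all internal transitions are matched, use Lemma~\ref{lem:global}. Otherwise some $s\in c$ does not match an internal $\mu\in T(c)$. Since $\err(\Pi)\le1$, it suffices to show $\dft(\Pi)\ge1/K$.

If $\mu$ is sure, this follows from Lemma~\ref{lem:match}(1). If not, its MEC is random, and Lemmas~\ref{lem:dense} and~\ref{lem:match}(2) give $\dft(\Pi)\ge\Delta>0$. The number $q\Delta$ is the maximum of $z$ subject to
\[
0\le v\le1,\qquad q(\mu-\nu)\cdot v\ge z\quad(\nu\in\bar T(s)).
\]
This linear program has at most $n+1$ variables and integer coefficients of absolute value at most $q$. Its optimum is attained at a vertex. By Cramer's rule, $q\Delta\ge1/((n+1)!\,q^{n+1})$, so $\Delta\ge1/K$.
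\end{proof}

\begin{cor}\label{cor:rate}
For every rational PA and every $k\ge0$,
\[
\err(S/{\sim_{k+1}})\le K\,(1-q^{-2})^{\lfloor k/n\rfloor/2}.
\]
\end{cor}
\begin{proof}
Put $\eta=(1-q^{-2})^{\lfloor k/n\rfloor/2}$. By Lemma~\ref{lem:converge}, each $v\in W$ has a $v'\in W^k$ with $v'\le v\le v'+\eta$. By Lemma~\ref{lem:char}(2),
\[
F_{[s]}(v)\le F_{[s]}(v')+\eta=F_s(v')+\eta\le F_s(v)+\eta .
\]
So the defect is at most $\eta$, and Theorem~\ref{thm:global} applies.
\end{proof}

\subsection{The algorithm}

The algorithm iterates~\eqref{eq:rec} and keeps one representative value in each interval of a grid. The representatives are exact probabilities of actual events, so every split is justified by a formula.

We may assume that $\epsilon\le\frac12$ is a power of two. Put
\[
\eta=\frac{\epsilon}{2K},\qquad N=2q^2\lceil\log_2(1/\eta)\rceil,\qquad k=nN,\qquad\gamma=\frac{\eta}{k}.
\]
Then $(1-q^{-2})^N\le\eta^2$. All arithmetic below is exact.
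\begin{enumerate}[(1)]
\item Let $\Pi$ be the partition by labels.
\item Set $V_c^0=\{0,1\}$ for each block $c$.
\item For $j=0,\ldots,k$, put $V^j=\prod_cV_c^j$ and do the following.
\begin{enumerate}[(a)]
\item Compute $F_s(v)$ for all $v\in V^j$ and $s\in S$. If some $v$ gives different values to two states of one block, split the blocks according to $s\mapsto F_s(v)$ and return to step (2).
\item Otherwise, form $V_c^{j+1}$ by keeping the least element of $F_c(V^j)$ in each interval $[i\gamma,(i+1)\gamma)$, $i\in\mathbb{N}$, that contains one.
\end{enumerate}
\item Output $\Pi$.
\end{enumerate}

\begin{thm}\label{thm:main}
Given a rational PA $M$ and $\epsilon>0$, the algorithm runs in time $2^{\mathrm{poly}(|M|)}(1/\epsilon)^{O(n)}$. Its output $\Pi$ has the following properties.
\begin{enumerate}[\em(1)]
\item If $s\sim r$, then $s$ and $r$ lie in the same block. So $M/\Pi$ has at most as many states as $M/{\sim}$.
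\item $\err(\Pi)\le\epsilon$. So~\eqref{eq:preserve} holds for every $\PCTLS$ formula in normal form.
\item For fixed $M$ and all sufficiently small $\epsilon$, we have $\Pi=S/{\sim}$.
\end{enumerate}
\end{thm}
\begin{proof}
There are at most $n-1$ returns to step (2). Each $V_c^j$ has at most $1/\gamma+1$ elements, all of them integer multiples of $q^{-j}$. This gives the time bound.

(1) We maintain two invariants. First, each block is a union of $\sim$-classes. Second, for each $u\in V_c^j$ there is an event $A$ of depth $j$ with $h_s(A)=u$ for all $s\in c$.

Let $v\in V^j$. Choose such an event for each coordinate $v_d$, and let $A$ be the event that has these as its residuals. By~\eqref{eq:bellman}, $F_s(v)=h_s(A)$ for all $s$. The first invariant makes each block definable in $\PCTLS$. So $A$ is expressed by a path formula, and $h_s(A)$ is constant on $\sim$-classes. A split therefore preserves the first invariant. If there is no split, then $F_c(v)=h_s(A)$ for all $s\in c$, which preserves the second.

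(2) Consider the last pass. For every $w\in W_c^j$ there is $u\in V_c^j$ with $u\le w\le u+j\gamma$. This follows by induction from~\eqref{eq:rec}, since applying $F_c$ preserves such a bound and step (3b) loses less than $\gamma$. Together with Lemma~\ref{lem:converge}, this shows that each $v\in W$ has a $v'\in V^k$ with $v'\le v\le v'+2\eta$. No split occurred for $v'$, so
\[
F_{[s]}(v)\le F_{[s]}(v')+2\eta=F_s(v')+2\eta\le F_s(v)+2\eta .
\]
Thus $\dft(\Pi)\le\epsilon/K$. Apply Theorem~\ref{thm:global} and Lemma~\ref{lem:preserve}.

(3) There are finitely many partitions. If $\epsilon$ is below all their positive errors, then $\err(\Pi)=0$. So $\Pi$ refines $\sim$ by Lemma~\ref{lem:preserve}, and (1) gives equality.
\end{proof}

\subsection{The sub logic $\PCTL$}

$\PCTL$ equivalence can be strictly coarser than $\sim$~\cite{SZGN13}, so it calls for its own quotient. This case is much easier and needs only the usual convergence of value iteration (compare~\cite{HM18}).

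\begin{prop}
Given a rational PA and $\epsilon>0$, one can compute in exponential time a partition that merges all $\PCTL$ equivalent states and satisfies~\eqref{eq:preserve} for the normal forms of all $\PCTL$ formulas.
\end{prop}
\begin{proof}
Put $k=nq^n\lceil\log_2(1/\epsilon)\rceil$. Start with the partition by labels. Split blocks by the maximal and minimal probabilities of $\X C$ and $C\U^{\le j}C'$, for unions of blocks $C,C'$ and $j\le k$, until nothing changes. No split separates $\PCTL$ equivalent states. By induction on $j$, as in Lemma~\ref{lem:char}(2), these probabilities are the same at $s$ and at $[s]$.

In both $M$ and $M/\Pi$, raising the step bound from $k$ to any $j\le\infty$ increases an extremal probability by at most $(1-q^{-n})^{k/n}\le\epsilon$. For the maximum, use a memoryless scheduler that is optimal for $C\U C'$. In the resulting Markov chain, each state with a positive chance of success succeeds within $n$ steps with probability at least $q^{-n}$. For the minimum, use a scheduler that is optimal for the bound $k$ and avoids success forever once this is possible. From a state where it is not possible, every scheduler succeeds within $n$ steps with probability at least $q^{-n}$.

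So the extremal probabilities at $s$ and $[s]$ differ by at most $\epsilon$ for every $j\le\infty$. For a $\PCTL$ formula, the proof of Lemma~\ref{lem:preserve} uses only these events and their complements.
\end{proof}

\section{The lower bound}\label{sec:hard}

Call two states \emph{$\epsilon$-separated} if, for some $\phi$ in normal form, one satisfies $\phi$ and the other does not satisfy $\phi^\epsilon$. The \emph{approximate equivalence problem} has as input a rational PA, two states $s,r$, and a rational $\epsilon>0$ in binary. The answer must be yes if $s\sim r$, and no if $s$ and $r$ are $\epsilon$-separated. Otherwise either answer is allowed.

\begin{thm}\label{thm:hard}
The approximate equivalence problem is $\EXPTIME$-complete. Hardness holds even if $s$ and $r$ are the only two states with the same label.
\end{thm}

For the upper bound, run the algorithm with tolerance $\epsilon/2$ and answer yes if $[s]=[r]$. In that case, two applications of~\eqref{eq:preserve} show that the states are not $\epsilon$-separated. The rest of this section proves hardness.

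\subsection{Testing an interval}

Let $M_0$ be a PA whose states have pairwise distinct labels. We use the partition into singletons to speak of its value sets. Let $c$ be a state, let $y,z$ be two further states that are absorbing, and let $0\le\alpha<\beta\le1$. Define distributions on $(c,y,z)$ by
\[
\nu_1=\tfrac13(0,\,1+\alpha,\,2-\alpha),\qquad
\nu_2=\tfrac13(2,\,1-\beta,\,\beta),\qquad
\mu=\tfrac13(1,1,1).
\]
Add states $s$ and $r$ with a common new label, $T(s)=\{\nu_1,\nu_2\}$ and $T(r)=\{\nu_1,\nu_2,\mu\}$.

\begin{lem}\label{lem:window}
If $W_c\cap(\alpha,\beta)=\emptyset$, then $s\sim r$. If $w\in W_c\cap(\alpha,\beta)$, then $s$ and $r$ are $\epsilon$-separated for every $\epsilon<\frac13\min(w-\alpha,\beta-w)$.
\end{lem}
\begin{proof}
Let $\Pi$ merge only $s$ and $r$. The value sets of the old states are unchanged, and $W_y=W_z=\{0,1\}$. We have
\[
3(\mu-\nu_1)\cdot v=v_c-\alpha v_y-(1-\alpha)v_z,\qquad
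3(\mu-\nu_2)\cdot v=\beta v_y+(1-\beta)v_z-v_c .
\]
The sum of these expressions is $(\beta-\alpha)(v_y-v_z)$. So for $v\in W$, both are positive exactly when $v_y=1$, $v_z=0$ and $\alpha<v_c<\beta$.

If $W_c$ misses $(\alpha,\beta)$, then $\dft(\Pi)=0$, and $s\sim r$ by Lemma~\ref{lem:char}. Otherwise, take an event $A$ of finite depth whose residuals at $(c,y,z)$ have the values $(w,1,0)$. Then $h_r(A)-h_s(A)=\frac13\min(w-\alpha,\beta-w)$. The event $A$ is expressed by a path formula $\psi$ without probability operators. The formula $\PO^{\max}_{\ge h_r(A)}(\psi)$ separates the states.
\end{proof}

\begin{exa}\label{ex:late}
Let $M_0$ have the states $c,y,z$, with $T(c)=\{\frac12\D{c}+\frac12\D{y}\}$. By~\eqref{eq:rec}, $W_c^k$ consists of the multiples of $2^{-k}$ in $[0,1]$. Take $(\alpha,\beta)=(1-2^{-k},1)$. Then $s$ and $r$ agree on all events of depth $k+1$, so $s\sim_{k+1}r$. They have different maximal probabilities of reaching $y$ within $k+2$ steps. Thus the number of states does not bound the depth at which equivalence stabilizes, even for bounded until. This corrects a remark in~\cite[Section 4.2]{SZGN13}.
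\end{exa}

\subsection{Subtraction games}

Fix a word length $\ell$. A \emph{guard} is a set
\[
G=\Bigl\{g+\sum_{j\in J}2^jb_j\Bigm|b_j\in\{0,1\}\Bigr\}\subseteq[1,2^\ell),
\]
given by the integer $g\ge1$ and the set $J\subseteq\{0,\ldots,\ell-1\}$. A \emph{subtraction game} consists of a list of \emph{terminal guards} and a list of \emph{rules} $(G,t_1,t_2)$, with integers $1\le t_i<2^\ell$. A rule \emph{applies} to $N$ if $N\in G$ and $N\ge t_1,t_2$.

For integers $0\le N<2^\ell$, put $\val(N)=1$ if $N$ lies in a terminal guard. Otherwise let $\val(N)$ be the maximum of
\[
\tfrac12\bigl(\val(N-t_1)+\val(N-t_2)\bigr)
\]
over the rules that apply to $N$, or $0$ if none does.

\begin{lem}\label{lem:game}
Given a subtraction game and $N_0$, it is $\EXPTIME$-hard to distinguish $\val(N_0)=1$ from $\val(N_0)\le\frac12$.
\end{lem}
\begin{proof}
We use a theorem of Goldwasser, Kalai and Rothblum~\cite{GKR15}. It states that every language in $\mathsf{P}$ has a public-coin interactive proof with perfect completeness and soundness error $\frac12$, whose verifier runs in polynomial time and logarithmic space.

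Apply it to an exponentially padded version of a language in $\EXPTIME$. We obtain a one-tape machine with existential states, for the prover's bits, and fair coin-tossing states. On input $x$ it uses $m=\mathrm{poly}(|x|)$ cells and at most $2^m$ steps. Its optimal acceptance probability is $1$ if $x$ is in the language, and at most $\frac12$ otherwise.

Encode a configuration as an integer, with a fixed number of bits for each cell. The scanned cell also holds the control state and has a nonzero code. Above the cells, put a clock field with the number of remaining steps. For a given head position and given contents of the three cells around it, a move subtracts a fixed integer: one clock unit, plus the old code of these cells, minus the new one. This integer is positive, and it exceeds the encoding exactly when the clock is zero.

Use guards that fix these three cells and leave all other bits free. A coin toss gives one rule, with the two outcomes as $t_1$ and $t_2$. Each existential option gives a rule with $t_1=t_2$. Accepting states give terminal guards. The game has polynomial size. By induction on the clock, the value of an encoded configuration is its optimal acceptance probability within the remaining time.
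\end{proof}

\subsection{Encoding a game in a value set}

Given a subtraction game, put
\[
\zeta=2^{-\ell-5},\qquad\gamma=2^{-4\ell-10},\qquad\xi=\zeta\gamma,
\qquad\text{so that}\quad(2^\ell\gamma)^2=\zeta\xi .
\]
We build a PA in which the position $N$ is represented by values near $N\gamma$. A successful play adds a bonus of about $\xi$.

The PA $M_0$ has absorbing states $y,z,b_0,\ldots,b_{\ell-1}$, states $c,c_1,c_2$, and one state for each terminal guard and each rule. All labels are distinct. The state $c$ has a Dirac transition to each guard state and each rule state. The states $c_1$ and $c_2$ have the single transition $\D{c}$, so $W_{c_1}=W_{c_2}=W_c$. We use the distributions
\[
[\lambda,i]=\lambda\D{y}+(1-\lambda)\D{c_i},\qquad
\langle\lambda,J\rangle=\lambda\D{y}+\sum_{j\in J}2^j\gamma\,\D{b_j}+\lambda'\D{z},
\]
where $\lambda'$ is the remaining mass. In all our uses, $\lambda'\ge\frac12$.

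A terminal guard $(g,J)$ has the single transition $\langle g\gamma+\xi,J\rangle$. A rule with guard $(g,J)$ and decrements $t_1,t_2$ has six transitions:
\begin{itemize}
\item the Dirac transitions $\D{c_1}$ and $\D{c_2}$;
\item the three \emph{caps} $[t_1\gamma-\xi,1]$, $[t_2\gamma-\xi,2]$ and $\langle g\gamma-\xi,J\rangle$;
\item the \emph{mean} $\frac{1-\zeta}{2}\bigl([t_1\gamma,1]+[t_2\gamma,2]\bigr)+\zeta\langle g\gamma,J\rangle$.
\end{itemize}
The caps propose three positions. The mean can pass on a bonus only if the three proposals agree. We will use the estimate
\begin{equation}\label{eq:second}
v_{c_i}+\lambda-\zeta\xi\le[\lambda,i]\cdot v\le v_{c_i}+\lambda
\qquad\text{if }v_y=1\text{ and }\lambda,v_{c_i}\in[0,2^\ell\gamma].
\end{equation}
For $0\le N<2^\ell$, define
\[
I_N=\bigl[N\gamma-2N\xi,\ N\gamma+\val(N)\xi\bigr],\qquad
I_\infty=\bigl[(2^\ell-\tfrac12)\gamma,\ 1\bigr].
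\]

\begin{lem}\label{lem:sound}
$W_c$ is contained in $Z=I_\infty\cup\bigcup_NI_N$.
\end{lem}
\begin{proof}
We show by induction on $k$ that $W^k_x\subseteq Z$ for all states $x$. Both $0$ and $1$ lie in $Z$. This settles the base case and the absorbing states, whose value sets are $\{0,1\}$. A state with only Dirac transitions takes a maximum of elements of $Z$.

Now let $x$ be a guard state or a rule state, let $v\in W^k$, and put $w=F_x(v)$. If $v_z=1$, then $w\ge\frac12$ and $w\in I_\infty$. So let $v_z=0$, and put $N_3=\sum_{j\in J}2^jv_{b_j}$. For a terminal guard, $w$ is either $N_3\gamma$ or $(g+N_3)\gamma+\xi$. Both lie in $Z$, because $\val(g+N_3)=1$.

Let $x$ be a rule. If some $v_{c_i}$ is in $I_\infty$, so is $w$. Assume then that $v_{c_i}\in I_{N_i}$ for $i=1,2$. If $v_y=0$, then $w=\max(v_{c_1},v_{c_2},N_3\gamma)\in Z$. Indeed, these three numbers are attained by transitions, and no transition exceeds their maximum.

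If $v_y=1$, put
\[
L_1=N_1+t_1,\qquad L_2=N_2+t_2,\qquad L_3=N_3+g,\qquad N=\max(L_1,L_2,L_3).
\]
By~\eqref{eq:second} and $t_1,t_2,g\ge1$, the value of the $i$-th cap lies in $[L_i\gamma-2L_i\xi,\ L_i\gamma]$. So $w\ge N(\gamma-2\xi)$. If $N\ge2^\ell$, this gives $w\ge(2^\ell-\frac1{16})\gamma$, and $w\in I_\infty$.

Let $N<2^\ell$. The caps have value at most $N\gamma$. So do the Dirac transitions, since $N_1,N_2\le N-1$. The value of the mean is at most
\[
\tfrac{1-\zeta}{2}(L_1+L_2)\gamma+\zeta L_3\gamma+\tfrac12\bigl(\val(N_1)+\val(N_2)\bigr)\xi .
\]
If $L_1=L_2=L_3$, the rule applies to $N$, and this is at most $N\gamma+\val(N)\xi$. Otherwise some $L_i\le N-1$ occurs with weight at least $\zeta$, and it is at most $N\gamma-\zeta\gamma+\xi=N\gamma$. In both cases $w\in I_N$.
\end{proof}

\begin{lem}\label{lem:witness}
If $\val(N)=1$, then $W_c$ meets $[N\gamma+(1-2N\zeta)\xi,\ N\gamma+\xi]$.
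\end{lem}
\begin{proof}
We use induction on $N$. The value sets of the guard and rule states are contained in $W_c$. Take $v_y=1$ and $v_z=0$. If $N$ lies in a terminal guard, choose the $v_{b_j}$ to select $N$ in that guard. This gives the value $N\gamma+\xi$.

Otherwise some rule applies to $N$ with $\val(N-t_1)=\val(N-t_2)=1$. Let the $v_{b_j}$ select $N$ in its guard, and let $v_{c_i}$ be the value given by the induction hypothesis for $N-t_i$. By~\eqref{eq:second}, no transition of the rule has value above $N\gamma+\xi$. The value of the mean is at least
\[
N\gamma+(1-\zeta)\bigl(1-2(N-1)\zeta\bigr)\xi-\zeta\xi\ \ge\ N\gamma+(1-2N\zeta)\xi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:hard}]
Given a game and $N_0$, construct $M_0$. Add $s$ and $r$ as in Lemma~\ref{lem:window}, with
\[
\alpha=N_0\gamma+\xi/2,\qquad\beta=N_0\gamma+2\xi,\qquad\epsilon=\xi/8 .
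\]
This takes polynomial time.

Suppose that $\val(N_0)\le\frac12$. The intervals $I_N$ with $N\le N_0$ end at or before $\alpha$. All other intervals of $Z$ begin at or after $N_0\gamma+\gamma/2>\beta$. By Lemmas~\ref{lem:sound} and~\ref{lem:window}, $s\sim r$.

Suppose that $\val(N_0)=1$. Since $2N_0\zeta\le\frac1{16}$, Lemma~\ref{lem:witness} gives $w\in W_c$ with $\min(w-\alpha,\beta-w)\ge\frac7{16}\xi$. As $\frac7{48}>\frac18$, the states are $\epsilon$-separated by Lemma~\ref{lem:window}.

Hardness now follows from Lemma~\ref{lem:game} and the closure of $\EXPTIME$ under complement.
\end{proof}

\section{Related work}\label{sec:related}

The closest work is~\cite{SZGN13}, from which we take the problem, the hierarchy $\sim_k$ and the introductory example. That paper also studies the coarsest congruence inside $\PCTL$ equivalence, using contexts that depend on the two states. Corollary~\ref{cor:coin} shows that for $\PCTLS$ one context with two states is enough.

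Earlier completeness results use a different model or a different logic. Desharnais et al.~\cite{DGJP10} treat alternating automata, where each distribution is attached to a state that formulas can inspect. The continuity of suprema over schedulers, which we use in Lemma~\ref{lem:finite}, is also central in their work. Real-valued logics test transitions against real vectors directly, and so characterize bisimilarity with combined transitions~\cite{AMRS07,Mio14}.

Closest to Theorem~\ref{thm:complete} is the result of Song, Zhang and Godskesen~\cite{SZG14} that $\mathsf{CSL}^*$ characterizes bisimilarity of continuous-time Markov decision processes. There, real time bounds supply a continuum of tests. In our setting the tests must come from the future of the automaton itself. Lemma~\ref{lem:interpolate} adapts the classical argument that an atomless measure takes all intermediate values.

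Relaxed thresholds come from the work on approximate bisimulation~\cite{DLT08,DAK12}. For $\epsilon$-bisimilar states of a Markov chain, properties of $k$ steps differ by at most $1-(1-\epsilon)^k$~\cite{BA17}. This bound is also the guarantee behind the minimization algorithms of Kiefer and Tang~\cite{KT21}. Unbounded properties can differ greatly without further assumptions~\cite{SBKPQ24}. Our bound has no such dependence on the horizon. On the other hand, our algorithm aims at the size of the exact logical quotient, and not at the smallest automaton within a given error.

On the complexity side, Tracol, Desharnais and Zhioua~\cite{TDZ11} proved $\mathsf{NP}$-hardness for a priori approximate simulation, a one-step relation. Chatterjee et al.~\cite{CAFL09} studied the equivalences induced by qualitative logics. Storing a machine configuration in a decreasing counter is familiar from countdown games~\cite{JSL08}. The theorem of~\cite{GKR15} provides the constant gap that our reduction needs.

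\section{Conclusion and future work}\label{sec:conclusion}

The minimal $\PCTLS$ quotient of any finite rational PA can be computed up to an arbitrary tolerance that is uniform over all formulas, and the associated decision problem is $\EXPTIME$-complete. If the PA is strongly connected, or has no degenerate bottom component, then probabilistic bisimilarity already gives the exact answer in polynomial time.

Our lower bound uses an exponentially small tolerance, so the complexity for fixed or unary $1/\epsilon$ remains to be determined. We have also not treated the logics without the next operator, or the simulation preorders of~\cite{SZGN13}.

\end{document}
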